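\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}

\title{Sharp Thresholds for List Recovery of Unfolded Reed--Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study list recovery of Reed--Solomon codes of length $n$ and rate $R$ over prime fields, with no folding and no assumption on the evaluation points. We locate exact thresholds on both sides of capacity.

Above capacity, we show that every product of input lists of density $n^{-\theta}$ contains $1+o(1)$ times the expected number of codewords, provided that $\theta<\min(2R-1,1/2)$. This range is optimal for $R\ge3/4$. If the lists are arithmetic progressions, or arbitrary lists translated at random, then $\theta<\min(R,1/2)$ suffices. This is optimal at every rate over fields of size $n^{1+o(1)}$. As a consequence, Shamir's scheme with threshold at least $3n/4$ tolerates $(1/2-o(1))\log_2n$ bits of arbitrary leakage from each share, and the constant $1/2$ cannot be improved.

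Below capacity, we show that if the input lists are arithmetic progressions of length $\ell$, then the output list size is independent of $n$ at every rate $R<1/2$. The Johnson bound gives this only for $R<1/\ell$. At rate $1/2$ the list size can jump to $n^{\Omega(\ell^2)}$, and the power $\ell^2$ is essentially optimal.
\end{abstract}

\section{Introduction}

In list recovery one is given a code $C\subseteq\F_p^n$ and input lists $S_1,\dots,S_n\subseteq\F_p$. The \emph{output list} at radius $\rho$ consists of the codewords $c$ with $c_i\notin S_i$ for at most $\rho n$ indices $i$. We consider the Reed--Solomon (RS) code
\[
C=\{(f(x_1),\dots,f(x_n)):f\in\F_p[X],\ \deg f<k\},
\]
where $p\ge n$ is prime and $x_1,\dots,x_n\in\F_p$ are arbitrary distinct points.

\paragraph{List Recovery below Capacity.}
Brakensiek, Chen, Dhar and Zhang \cite{BCDZ} used a Brascamp--Lieb inequality to show that input lists of size $\ell$ give output lists of size polynomial in $\ell$, independent of $n$. For RS codes their theorem needs either folding or random evaluation points.

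For arbitrary points, the hidden derivative method of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} and Jeronimo \cite{Jer} reaches capacity with lists of size $n^{O(1)}$, where the exponent depends on $\ell$ and on the gap to capacity. The Johnson bound gives lists independent of $n$, but only at rates below $1/\ell$. Guruswami and Rudra \cite{GR} showed that this rate cannot be improved for general input lists. Their lists are multiplicative subgroups.

\paragraph{List Recovery above Capacity.}
When the input lists are large, one asks whether the box $S=S_1\times\dots\times S_n$ contains the expected number of codewords. That is, one asks whether
\[
\Delta(S):=\frac{|C\cap S|}{p^{k-n}\prod_i|S_i|}
\]
is close to $1$. Doron et al.\ \cite{DLM} prove this up to capacity for random linear codes over small prime fields. For RS codes, Sun and Wootters \cite{SW} prove it for lists of constant density when $R>1/2$, and slightly below rate $1/2$ when the density is at least about $1/2$.

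The question is closely tied to the local leakage resilience of Shamir's secret sharing scheme \cite{BDIR}. Nguyen \cite{Ngu} shows that the scheme tolerates a logarithmic number of leaked bits per share at rates above $1/2$. Boudgoust and Simkin \cite{BS} break it with $\log_2k+O(1)$ bits.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Source & Input lists & Rate & Conclusion\\\hline
\cite{SW} & any, density $\Omega(1)$ & $R>1/2$ & $\Delta=1+o(1)$\\
This work & any, density $n^{-\min(2R-1,1/2)+\eps}$ & $R>1/2$ & $\Delta=1+o(1)$\\
This work & progressions, density $n^{-\min(R,1/2)+\eps}$ & $R>0$ & $\Delta=1+o(1)$\\\hline
Johnson bound & any, size $\ell$ & $R<1/\ell$ & list size $O(1)$\\
\cite{BCPZZ,Jer} & any, size $\ell$ & $R<1$ & list size $n^{O(1)}$\\
This work & progressions, size $\ell$ & $R<1/2$ & list size $O(1)$\\\hline
\cite{GR} & subgroups, size $\ell$ & constant & lower bound $n^{\Omega(\ell)}$\\
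This work & intervals, size $\ell$ & $R\ge1/2$ & lower bound $n^{\Omega(\ell^2)}$\\\hline
\end{tabular}
\caption{List recovery of RS codes over prime fields. The positive results hold for every evaluation set. The lower bounds are for full-length codes, and the last one is at a small positive radius.}
\end{table}

\paragraph{Two Open Problems.} These results leave a question on each side of capacity.
\begin{open}\label{op:above}
How sparse can the input lists be if $\Delta(S)$ is to remain close to $1$? How many bits per share can Shamir's scheme leak?
\end{open}
\begin{open}\label{op:below}
For which rates and input lists is the output list size of every RS code independent of $n$?
\end{open}

\subsection{Our Results}

A \emph{progression} is a set $\{a,a+b,\dots,a+(\ell-1)b\}\subseteq\F_p$ with $b\neq0$. The \emph{density} of $S_i$ is $|S_i|/p$. Our first theorem addresses Open Problem~\ref{op:above}.

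\begin{theorem}[Above capacity]\label{thm:above}
Fix $R\in(0,1)$ and $0<\theta<\min(R,1/2)$. There is $c>0$ such that the following holds for all large $n$, with $\delta=\exp(-cn^{1-2\theta})$. Let $C$ be an RS code of dimension $k\ge Rn$ over a prime field, and let every $S_i$ have density at least $n^{-\theta}$.
\begin{enumerate}
\item[(a)] If $\theta<2R-1$, then $|\Delta(S)-1|\le\delta$.
\item[(b)] If every $S_i$ is a progression, then $|\Delta(S)-1|\le\delta$.
\item[(c)] In all cases, $\E_v|\Delta(S+v)-1|^2\le\delta$ for uniformly random $v\in\F_p^n$.
\end{enumerate}
\end{theorem}

All three conclusions fail when $\theta\ge1/2$ and $k<n$, up to a constant factor in the density. They also fail when $\theta>k/n+\Omega(1)$ and $p=n^{1+o(1)}$ (Proposition~\ref{prop:opt}). Hence (a) is optimal for $R\ge3/4$ over every prime field. Parts (b) and (c) are optimal at every rate when $p=n^{1+o(1)}$.

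In Shamir's scheme with threshold $k$, the shares of a secret $s$ are the values $f(x_i)$ at distinct nonzero points, where $f$ is random subject to $\deg f<k$ and $f(0)=s$. An \emph{$m$-bit leakage} applies a function $\F_p\to\{0,1\}^m$ to each share, possibly a different function for each party.

\begin{corollary}[Leakage]\label{cor:leak}
Fix $R\in(1/2,1)$ and $\theta_0<\min(2R-1,1/2)$. Let $k\ge Rn$ and $m\le\theta_0\log_2n$. For every prime $p>n$, all evaluation points and every $m$-bit leakage, the leakage distributions of any two secrets are at statistical distance $\exp(-n^{\Omega(1)})$.

If every nonempty fiber of the leakage functions is a progression, the same holds for all $R\in(0,1)$ and $\theta_0<\min(R,1/2)$.
\end{corollary}

Leaking $\frac12\log_2n+O(1)$ bits breaks the scheme (Proposition~\ref{prop:attack}). So for $k\ge3n/4$ the tolerable leakage is exactly $(1/2+o(1))\log_2n$ bits. The second part of the corollary covers, for example, leakage of the most significant bits or of the least significant bits of each share.

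Our next theorem settles Open Problem~\ref{op:below} for progressions, at small radius.

\begin{theorem}[Below capacity]\label{thm:below}
Fix $\eps>0$.
\begin{enumerate}
\item[(a)] Fix $R<1/2$. There is $K=K(R,\eps)$ such that the following holds for every RS code of dimension $k\le Rn$ over a prime field. If the input lists are progressions of length at most $\ell$, where $\ell\ge2$, then the output list at radius $\rho=\ell^{-2/(1-2R)-\eps}/K$ has size at most
\[
\exp\big(K\ell^{1/(1-R)+\eps}\big).
\]
\item[(b)] Let $n=p$ be odd, let $k=(p+1)/2$, and let $S_i=\{-h,\dots,h\}$ for all $i$, where $h\ge1$. The output list at radius $0$ has size at least $p$. At radius $\rho\in(0,1)$ it has size at least $(p/r)^r$ for every integer $r$ with
\[
1\le r\le\min\Big(\frac p4,\ \frac{h^2}{2\ln(4/\rho)}\Big).
\]
\item[(c)] For the code in (b), any input lists of size $\ell$, and any radius $\rho\le\rho_0(\eps)$, the output list has size at most $n^{O(\ell^{2+\eps})}$.
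\end{enumerate}
\end{theorem}

Parts (b) and (c) show that the exponent given by the hidden derivative method is essentially optimal at rate $1/2$.

\begin{remark}
These results fall short of a full answer to either problem. For arbitrary lists, Theorem~\ref{thm:above}(a) is not known to be optimal when $1/2<R<3/4$, and it says nothing when $R\le1/2$. Theorem~\ref{thm:below}(a) is restricted to progressions and to a small radius. In particular, it does not give constant list size for list \emph{decoding} up to capacity.
\end{remark}

\subsection{Technical Overview}

Both theorems rest on one counting bound. It depends on the dimension of a subspace and not on the length of the code.

\begin{theorem}[Counting inside a subspace]\label{thm:count}
For every $\eps\in(0,1)$ there is $d_0$ such that the following holds for all integers $d\ge d_0$. Given nonempty lists $S_i\subseteq\F_p$, put $\omega_i=\max(0,1-\log_d|S_i|)$. Let $\cL$ be the set of polynomials $f$ with $\deg f<k$ and
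\[
\sum_{i:\,f(x_i)\in S_i}\omega_i\ \ge\ k+\eps n .
\]
Then every $r$-dimensional affine space of polynomials contains at most $(d(r+1))^{20d}$ members of $\cL$.
\end{theorem}

The interpolation step in the proof is that of \cite{BCPZZ}, with the simplex of exponents described in \cite{HKS}. We let the multiplicities depend on the list sizes, as in soft decoding \cite{KV}. The resulting differential equation is solved by power series as in \cite{Kop}, and the solutions are counted by zero patterns \cite{RBG}. The two features we need are the exact trade-off between $d$ and the list sizes, and the dependence on $r$ in place of $n$.

\paragraph{Bounded Lists.} In \cite{BCDZ}, a bound on dimensions is turned into a bound on the list size. We begin by going the other way. Suppose the output list spans $r$ dimensions. Signed sums of its members give $2^r$ codewords, and by square-root cancellation their symbols lie mostly in progressions of length only $O(\ell\sqrt r)$. Theorem~\ref{thm:count} allows about $\exp((\ell\sqrt r)^{1/(1-R)})$ such codewords. For $R<1/2$ this forces $r$ to be bounded.

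\paragraph{Equidistribution.} We expand $\Delta(S)$ as a sum over the dual code. Bounding this sum by list recovery of the dual is the approach of \cite{MPSW,SW}. To reach the optimal density we must count dual codewords accurately at every scale of Fourier weight. For large Fourier coefficients, the Cauchy--Davenport theorem keeps the relevant lists short, in the spirit of Hal\'asz \cite{Hal}. For small coefficients, we apply Theorem~\ref{thm:count} with $d$ almost as large as $n$.

\subsection{Open Questions}
\begin{enumerate}
\item Does Theorem~\ref{thm:above}(a) hold for all $\theta<\min(R,1/2)$?
\item Does Theorem~\ref{thm:below}(a) extend to all rates and all input lists when $p$ is much larger than $n$? The known obstructions use polynomials of degree comparable to $p$.
\item For $R>1/2$, is the true exponent of $n$ in the list size closer to $\ell^2$ or to $\ell^{1/(1-R)}$?
\end{enumerate}

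\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and derives two consequences of Theorem~\ref{thm:count}. Section~\ref{sec:below} proves Theorem~\ref{thm:below}, Section~\ref{sec:above} proves Theorem~\ref{thm:above}, and Section~\ref{sec:leak} treats leakage. Theorem~\ref{thm:count} is proved in Section~\ref{sec:count}, independently of the other sections.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $e(y)=\exp(2\pi iy/p)$. A codeword $c$ \emph{misses} $S_i$ if $c_i\notin S_i$. Implied constants may depend on the fixed parameters $R,\theta,\eps,\eta$, but not on $n,p,\ell,r$.

A generalized RS (GRS) code is an RS code with each coordinate multiplied by a nonzero scalar. Rescaling and translating the lists preserves their sizes and takes progressions to progressions. So all our results apply equally to cosets of GRS codes. We use three standard facts about a GRS code of dimension $k$:
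\begin{itemize}
\item Any $k$ coordinates of a random codeword are uniform and independent.
\item Fixing $j<k$ coordinates leaves a coset of a GRS code of length $n-j$ and dimension $k-j$.
\item The dual is a GRS code of dimension $n-k$ and minimum distance $k+1$.
\end{itemize}

We also use the following theorem.

\begin{theorem}[Zero patterns \cite{RBG}]\label{thm:rbg}
Let $g_1,\dots,g_t$ be polynomials of degree at most $D$ in $N$ variables over a field, where $D\ge1$. As $z$ varies, the set $\{a:g_a(z)=0\}$ takes at most $\binom{tD+N}{N}\le(tD+1)^N$ values.
\end{theorem}

\subsection{Two Consequences of Theorem~\ref{thm:count}}

\begin{corollary}\label{cor:uniform}
Fix $R,\eta>0$ with $\gamma:=1-R-3\eta>0$. Let $C$ be a GRS code of dimension at most $Rn$, and let $|S_i|\le\ell$ for all $i$, where $\ell\ge2$. An $r$-dimensional affine subspace of $C$ contains at most
\[
\exp\big(O(\ell^{1/\gamma}\ln(\ell(r+1)))\big)
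\]
codewords that miss at most $2\eta n$ lists.
\end{corollary}
\begin{proof}
Take $d=\max(d_0(\eta),\lceil\ell^{1/\gamma}\rceil)$, so that $\omega_i\ge R+3\eta$. Each codeword in question has total weight at least $(1-2\eta)(R+3\eta)n\ge(R+\eta)n$. Apply Theorem~\ref{thm:count} with $\eps=\eta$.
\end{proof}

\begin{corollary}\label{cor:capacity}
Fix $\eta\in(0,1)$ and let $n$ be large. Let $C$ be a GRS code of dimension $k$, and let $J\subseteq[n]$ satisfy $|J|\ge k+\eta n$. For nonempty lists $S_i$, the number of $c\in C$ with $c_i\in S_i$ for all $i\in J$ is at most
\[
6^n\max\Big(1,\ n^{k+\eta n-|J|}\prod_{i\in J}|S_i|\Big).
\]
\end{corollary}
\begin{proof}
Put $E=\sum_{i\in J}\log_n|S_i|$ and $E^*=|J|-k-\eta n\in[0,(1-\eta)n]$. Let $\kappa=1$ if $E\le E^*$, and $\kappa=E^*/E$ otherwise. Split each $S_i$, $i\in J$, into at most $3|S_i|^{1-\kappa}$ parts of size at most $|S_i|^\kappa$. This splits the box into at most $3^n\max(1,n^{E-E^*})$ smaller boxes.

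Take $d=\lceil n^{1-\eta/2}\rceil$, and use the list $\F_p$ outside $J$. In each small box,
\[
\sum_{i\in J}\omega_i\ \ge\ |J|-\frac{E^*}{1-\eta/2}\ \ge\ |J|-E^*-\frac{\eta n}2\ =\ k+\frac{\eta n}2 .
\]
By Theorem~\ref{thm:count}, each small box contains at most $(d(n+1))^{20d}\le2^n$ codewords.
\end{proof}

\section{Warm-up: The Threshold at Rate One Half}\label{sec:below}

\begin{proof}[Proof of Theorem~\ref{thm:below}(a)]
Since $n>2k\ge2$, the prime $p$ is odd. Put $\kappa=2/(1-2R)+\eps$. Choose $\eta>0$ so small that $\gamma=1-R-3\eta$ satisfies
\[
\gamma>\frac12,\qquad \frac{2}{2\gamma-1}<\kappa,\qquad\frac1\gamma<\frac1{1-R}+\eps .
\]
Let $r=\lceil K_0\ell^\kappa\rceil$ for a large constant $K_0$, and let $\cL$ be the output list at radius $\eta/(r+1)$. We first show that $\cL$ has affine dimension less than $r$.

Suppose that $f_0,\dots,f_r\in\cL$ are affinely independent. There is a set $I$ of at least $(1-\eta)n$ coordinates at which none of them misses its list. Let $b_i$ be the step of the progression $S_i$. For $i\in I$ we can write
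\[
f_j(x_i)-f_0(x_i)=b_iz_{ji},\qquad z_{ji}\in\mathbb Z,\quad|z_{ji}|<\ell .
\]
The $2^r$ polynomials $g_\sigma=\sum_{j=1}^r\sigma_j(f_j-f_0)$, for $\sigma\in\{\pm1\}^r$, are distinct and lie in an $r$-dimensional space. Define
\[
A=\ell\sqrt{2r/\eta},\qquad T_i=\{b_iz:z\in\mathbb Z,\ |z|\le A\}.
\]
For random $\sigma$ and $i\in I$, the integer $\sum_j\sigma_jz_{ji}$ has mean zero and variance at most $r\ell^2$. By Chebyshev's inequality, $g_\sigma(x_i)\notin T_i$ with probability at most $\eta/2$. By Markov's inequality, at least half of the $g_\sigma$ miss at most $\eta n$ of the lists $T_i$ with $i\in I$. These miss at most $2\eta n$ lists in total.

Since $|T_i|\le3A$ and $\ell\le r^{1/\kappa}$, Corollary~\ref{cor:uniform} gives
\[
r-1=O\big(r^{(1/\kappa+1/2)/\gamma}\ln r\big).
\]
The exponent is less than $1$ because $\kappa>2/(2\gamma-1)$. This is a contradiction once $K_0$ is large.

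So $\cL$ lies in an affine space of dimension less than $r$. Applying Corollary~\ref{cor:uniform} to the original lists gives $\ln|\cL|=O(\ell^{1/\gamma}\ln\ell)=O(\ell^{1/(1-R)+\eps})$. Finally, $\ell^{-\kappa}/K\le\eta/(r+1)$ for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}(b) and (c)]
The polynomials $\chi_a=(X+a)^{(p-1)/2}$, for $a\in\F_p$, have degree less than $k$ and take values in $\{0,\pm1\}$, as in \cite{GR}. This gives $p$ codewords at radius $0$.

The coefficient of $X^{k-1-j}$ in $\chi_a$ is $\binom{k-1}{j}a^j$, and these binomial coefficients are nonzero in $\F_p$. By Vandermonde's determinant, any $k$ of the $\chi_a$ are linearly independent. Since $2r\le k$, the sums
\[
\sum_{a\in B}\sigma_a\chi_a,\qquad |B|=r,\quad\sigma\in\{\pm1\}^B,
\]
are all distinct. Fix $B$ and choose $\sigma$ at random. By Hoeffding's inequality, the sum misses a given list with probability at most $2\exp(-h^2/2r)\le\rho/2$. So at least half of the choices of $\sigma$ miss at most $\rho p$ lists. The output list therefore has size at least $\binom pr2^{r-1}\ge(p/r)^r$.

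For (c), apply Corollary~\ref{cor:uniform} to the whole code, with rate $1/2+\eta$ and $\eta$ small in terms of $\eps$. This covers all large $p$, and the remaining primes are absorbed in the implied constant.
\end{proof}

\section{Equidistribution above Capacity}\label{sec:above}

Put $a_i(\xi)=\E_{y\in S_i}e(\xi y)$. Expanding the indicator of $C$ in characters gives
\begin{equation}\label{eq:fourier}
\Delta(S+v)=\sum_{\xi\in C^\perp}e(\langle\xi,v\rangle)\prod_{i=1}^na_i(\xi_i).
\end{equation}
The term $\xi=0$ equals $1$. We first record how many of the coefficients $a_i(\xi)$ can be large.

\begin{lemma}\label{lem:spec}
Let $S_i$ have density at least $n^{-\theta}$, where $p>4n^\theta$. Let $N_i(u)$ be the number of $\xi\in\F_p$ with $|a_i(\xi)|\ge e^{-u}$.
\begin{enumerate}
\item[(i)] $N_i(u)\le n^\theta e^{2u}$ for all $u\ge0$.
\item[(ii)] If $S_i$ is a progression, then $N_i(u)\le2n^\theta e^u$ for all $u\ge0$.
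\item[(iii)] $N_i(u)\le1+12\sqrt u\,n^\theta$ for $0<u\le1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Parseval's identity $\sum_\xi|a_i(\xi)|^2=p/|S_i|\le n^\theta$.

For (ii), we may assume that the step is $1$. Summing the geometric series gives $|a_i(\xi)|\le p/(2|S_i||\xi|)$ for $0<|\xi|\le p/2$. Hence $N_i(u)\le1+n^\theta e^u$.

For (iii), let $\Sigma_t=\{\xi:|a_i(\xi)|\ge1-t\}$, so that $N_i(u)\le|\Sigma_u|$. We have $\xi\in\Sigma_t$ if and only if $\E_{y\in S_i}|e(\xi y)-\zeta|^2\le2t$ for some $\zeta$ of modulus $1$. By the triangle inequality in $L^2$, the $m$-fold sumset of $\Sigma_u$ lies in $\Sigma_{m^2u}$.

Take $m=\lfloor(2u)^{-1/2}\rfloor\ge(8u)^{-1/2}$. The Cauchy--Davenport theorem and Parseval's identity give
\[
\min\big(p,\ m(|\Sigma_u|-1)+1\big)\le|\Sigma_{1/2}|\le4n^\theta<p .
\]
Thus $|\Sigma_u|\le1+4\sqrt{8u}\,n^\theta$.
\end{proof}

The next proposition is the main estimate.

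\begin{proposition}\label{prop:dual}
Fix $q\in\{1,2\}$, $R\in(0,1)$ and $\theta\in(0,1/2)$ with $q(1-R)<1-\theta$. Let $w_1,\dots,w_n:\F_p\to[0,\infty]$ satisfy $w_i(0)=0$ and
\begin{align}
\#\{\xi:w_i(\xi)\le u\}&\le2n^\theta e^{qu}&&(u\ge0),\label{eq:h1}\\
\#\{\xi:w_i(\xi)\le u\}&\le1+12\sqrt u\,n^\theta&&(0<u\le1/2).\label{eq:h2}
\end{align}
Put $w(\xi)=\sum_iw_i(\xi_i)$. If $C$ is an RS code of dimension at least $Rn$ and $n$ is large, then
\[
\sum_{0\ne\xi\in C^\perp}e^{-w(\xi)}\le\exp(-\Omega(n^{1-2\theta})).
\]
\end{proposition}
\begin{proof}
The hypothesis implies $\theta<R$. Choose $\eta>0$ small enough that, with $\gamma=R-3\eta$ and $\lambda=(1-\eta)/q$,
\begin{equation}\label{eq:eta}
\theta+2\eta<\gamma,\qquad(1-\theta)\lambda>1-R+\eta .
\end{equation}
The code $C^\perp$ is GRS of dimension $k'\le(1-R)n$.

By \eqref{eq:h2}, $w_i(\xi)\ge n^{-2\theta}/144$ for every nonzero $\xi\in\F_p$. A nonzero dual codeword has more than $Rn$ nonzero entries, so it satisfies
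\[
w(\xi)\ge U_0:=Rn^{1-2\theta}/144 .
\]
Let $M(U)$ be the number of $\xi\in C^\perp$ with $w(\xi)\le U$. We will show that
\begin{equation}\label{eq:M}
M(U)\le e^{(1-\eta/2)U}\qquad\text{for all }U\ge U_0 .
\end{equation}
This suffices, since the sum is then at most $\sum_{j\ge0}M(U_0+j+1)e^{-U_0-j}=O(e^{-\eta U_0/2})$. Write $U=un$.

\medskip\noindent\emph{Case 1: $u\le\eta^2\ln n$.}
Let $T_i=\{\xi:w_i(\xi)\le u/\eta\}$. A codeword counted by $M(U)$ misses at most $\eta n$ of these lists. Corollary~\ref{cor:uniform}, applied to all of $C^\perp$, gives
\[
\ln M(U)=O(\ell^{1/\gamma}\ln n),\qquad\text{where }\ell=\max(2,\max_i|T_i|).
\]

Suppose first that $u/\eta\le1/2$. Put $\sigma=\sqrt u\,n^\theta$, so that $\Omega(1)\le\sigma\le n^\theta$ and $U=\sigma^2n^{1-2\theta}$. By \eqref{eq:h2}, $\ell=O(\sigma)$. A power of $\sigma$ is largest at an end of its range, so
\[
\frac{\ln M(U)}U=O\big(\sigma^{1/\gamma-2}n^{2\theta-1}\ln n\big)
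=O\big(\max(n^{2\theta-1},n^{\theta/\gamma-1})\ln n\big)=o(1).
\]

Suppose next that $u/\eta>1/2$. Then $\ell\le2n^{\theta+2\eta}$ by \eqref{eq:h1}. By \eqref{eq:eta}, $\ln M(U)=o(n)$, while $U\ge\eta n/2$. So \eqref{eq:M} holds in both subcases.

\medskip\noindent\emph{Case 2: $u>\eta^2\ln n$.}
Group the codewords counted by $M(U)$ according to the profile $t_i=\lceil w_i(\xi_i)\rceil$. The $t_i$ are nonnegative integers with sum at most $U+n$. So there are at most $(e(u+2))^n=e^{o(U)}$ profiles.

Fix a profile, and let $T_i=\{\xi:w_i(\xi)\le t_i\}$. Let $J$ consist of $\lfloor\lambda n\rfloor$ coordinates with the smallest values of $t_i$. Then $\sum_{i\in J}t_i\le\lambda(U+n)$, and \eqref{eq:h1} gives
\[
\prod_{i\in J}|T_i|\le2^n\,n^{\theta|J|}\,e^{(1-\eta)(U+n)} .
\]
By \eqref{eq:eta}, $(1-\theta)|J|\ge k'+\eta n$ for large $n$. Corollary~\ref{cor:capacity} now shows that at most $(12e)^ne^{(1-\eta)U}$ dual codewords have this profile. Since $n=o(U)$, we obtain $M(U)\le e^{(1-\eta+o(1))U}$, which proves \eqref{eq:M}.
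\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
For (a) and (b), take $w_i=\ln(1/|a_i|)$. By \eqref{eq:fourier}, $|\Delta(S)-1|\le\sum_{0\ne\xi\in C^\perp}e^{-w(\xi)}$. Lemma~\ref{lem:spec} gives \eqref{eq:h2}. It also gives \eqref{eq:h1}, with $q=2$ for arbitrary lists and $q=1$ for progressions. The condition $q(1-R)<1-\theta$ reads $\theta<2R-1$ in the first case and $\theta<R$ in the second.

For (c), take $w_i=2\ln(1/|a_i|)$. By \eqref{eq:fourier} and orthogonality of characters,
\[
\E_v|\Delta(S+v)-1|^2=\sum_{0\ne\xi\in C^\perp}e^{-w(\xi)} .
\]
Parts (i) and (iii) of Lemma~\ref{lem:spec} give \eqref{eq:h1} with $q=1$, and \eqref{eq:h2}.

In each case Proposition~\ref{prop:dual} completes the proof.
\end{proof}

\begin{proposition}[Optimality]\label{prop:opt}
\begin{enumerate}
\item[(i)] For every RS code with $k<n$ and $p\ge11$, there are progressions $S_i$ of density at least $1/(10\sqrt n)$ such that $\E_v|\Delta(S+v)-1|\ge2/5$.
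\item[(ii)] Suppose that $p=n^{1+o(1)}$, $k=(R+o(1))n$ and $R<\theta<1$. For any lists of size $\lceil pn^{-\theta}\rceil$, we have $\Delta(S+v)=0$ for all but an $o(1)$ fraction of $v$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Projection onto the first $k+1$ coordinates maps $C$ bijectively onto a hyperplane $\sum_i\lambda_ic_i=0$ with all $\lambda_i\ne0$. Let $h=\lfloor p/(10\sqrt n)\rfloor$. Take $S_i=\lambda_i^{-1}\{-h,\dots,h\}$ for $i\le k+1$, and $S_i=\F_p$ otherwise. Then
\[
\Delta(S+v)=p\cdot\Pr\Big[Z\equiv-\sum_{i\le k+1}\lambda_iv_i\pmod p\Big],
\]
where $Z$ is a sum of $k+1$ independent uniform integers in $[-h,h]$. The variance of $Z$ is at most $p^2/100$, so $|Z|<p/4$ with probability at least $0.84$. That range contains at most $0.6p$ residues. Hence $Z\bmod p$ is at statistical distance at least $0.24$ from uniform, and $\E_v|\Delta(S+v)-1|$ is twice this distance.

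(ii) The average of $|C\cap(S+v)|$ over $v$ is $n^{(R-\theta+o(1))n}=o(1)$.
\end{proof}

\section{Application to Leakage Resilience}\label{sec:leak}

\begin{proof}[Proof of Corollary~\ref{cor:leak}]
Choose $\eta>0$ and $\theta_0<\theta<\theta'$ so that the relevant part of Theorem~\ref{thm:above} applies with rate $R-2\eta$ and exponent $\theta'$. Given the secret, the shares are uniform on a coset of a GRS code of dimension $k-1$.

Call a fiber of a leakage function \emph{rare} if its density is below $n^{-\theta}$. A share lies in a rare fiber with probability at most $2^mn^{-\theta}\le n^{\theta_0-\theta}$. Any $\lceil\eta n\rceil$ shares are independent. So the probability that more than $\eta n$ shares lie in rare fibers is at most $2^nn^{-(\theta-\theta_0)\eta n}=e^{-\Omega(n)}$, whatever the secret.

Now consider a leakage outcome with fibers $S_1,\dots,S_n$, and suppose that the set $E$ of rare fibers has size at most $\eta n$. The shares in $E$ are uniform and independent. Conditioned on their values, the other shares are uniform on a coset of a GRS code of length $n'\ge(1-\eta)n$ and dimension at least $(R-2\eta)n'$. Their fibers have density at least $n^{-\theta}\ge(n')^{-\theta'}$. By Theorem~\ref{thm:above}, the outcome has probability
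\[
\big(1\pm\exp(-n^{\Omega(1)})\big)\prod_{i=1}^n\frac{|S_i|}p .
\]
The product does not depend on the secret. Summing over outcomes proves the corollary.
\end{proof}

The matching attack is the scale-and-round attack of \cite{BS}. We bound the rounding error by its variance, since we only need to distinguish two secrets.

\begin{proposition}\label{prop:attack}
Let $3\le k\le n$ and $2^m\ge20\sqrt n$. Then some $m$-bit leakage distinguishes the secrets $0$ and $(p-1)/2$ with advantage at least $7/8$.
\end{proposition}
\begin{proof}
By Lagrange interpolation, $s=\sum_{i\le k}\lambda_if(x_i)$ with all $\lambda_i\ne0$. Partition $\{0,\dots,p-1\}$ into at most $2^m$ intervals of diameter less than $p/2^m$. Party $i\le k$ leaks the interval that contains $\lambda_if(x_i)$.

Estimate each term by the midpoint of its interval. The terms are uniform and pairwise independent. So the total error has mean zero and variance at most $kp^2/4^m\le p^2/400$. With probability at least $15/16$, the estimate is at distance less than $p/5$ from $s$ modulo $p$. The two secrets are at distance at least $2p/5$.
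\end{proof}

\section{Self-contained Proof of Theorem~\ref{thm:count}}\label{sec:count}

Write $f^{[j]}$ for the $j$th Hasse derivative, defined by $f(X+T)=\sum_jf^{[j]}(X)T^j$. For $Q\in\F_p[X,Y_0,\dots,Y_d]$, put $Q[f]=Q(X,f,f^{[1]},\dots,f^{[d]})$. The \emph{$Y$-degree} of $Q$ is its total degree in $Y_0,\dots,Y_d$.

\subsection{Interpolation}

\begin{lemma}\label{lem:interp}
In the setting of Theorem~\ref{thm:count}, there is a nonzero $Q$ of $Y$-degree at most $2d^4$ such that $Q[f]=0$ for all $f\in\cL$.
\end{lemma}
\begin{proof}
Let $H=\sum_{j=1}^d1/j$, and set
\[
\eta=\eps/7,\qquad b=d^4,\qquad W=(d+1)b/H,\qquad \mathcal V=W^d/(d!)^2 .
\]
Here $\mathcal V$ is the volume of the simplex $\{z\in\mathbb R_{\ge0}^d:\sum_jjz_j\le W\}$. We have $W\ge2b$ and $bd/W=Hd/(d+1)\ge\ln d$. We take $Q$ in the span of the monomials $X^aY_0^{e_0}Y_1^{e_1}\cdots Y_d^{e_d}$ with
\[
a\le\eta bn,\qquad e_0\le\eta b,\qquad\sum_{j\ge1}je_j\le W,\qquad\Big|\sum_{j\ge1}e_j-b\Big|\le\eta b .
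\]
Its $Y$-degree is at most $(1+2\eta)b\le2d^4$.

\medskip\noindent\emph{Unknowns.}
Let $z$ be uniform in the simplex. The variables $jz_j/W$ are distributed as $d$ of the coordinates of a uniform point in the standard simplex on $d+1$ coordinates. They have mean $1/(d+1)$, variance at most $1/(d+1)^2$, and negative covariances. Hence $\sum_jz_j$ has mean $b$ and variance at most $2b^2/H^2$. By Chebyshev's inequality, $|\sum_jz_j-b|\le2b/H$ on at least half of the simplex.

Rounding such a point down gives an admissible $(e_1,\dots,e_d)$, because $2/H+d/b\le\eta$ for large $d$. Each vector arises from a set of volume at most $1$. So there are at least $\eta^2b^2n\mathcal V/2$ monomials.

\medskip\noindent\emph{Constraints.}
Put $m_i=\max(0,\lfloor(\omega_i-3\eta)b\rfloor)$. For every $i$ with $m_i>0$ and every $y\in S_i$, we require
\begin{equation}\label{eq:local}
Q(x_i+T,\ y+TG_0,\ G_0+TG_1,\ \dots,\ G_{d-1}+TG_d)\equiv0\pmod{T^{m_i}},
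\end{equation}
where $G_0,\dots,G_d$ are indeterminates. For such $i$ we have $|S_i|=d^{\gamma_i}$, where $\gamma_i=1-\omega_i$.

Give $Y_j$ and $G_j$ weight $j$. In \eqref{eq:local}, each factor $Y_j$ with $j\ge1$ either loses one unit of weight or gains a factor $T$. Every monomial of $Q$ has at least $(1-\eta)b$ such factors. So every monomial in the $G_j$ that occurs with a power $T^u$, $u<m_i$, has weight at most
\[
W-(1-\eta)b+m_i\le W-(\gamma_i+2\eta)b .
\]
There are at most $b$ choices for $u$, and at most $2b$ for the exponent of $G_0$. By placing a unit cube at each lattice point, the number of choices for the exponents of $G_1,\dots,G_d$ is at most
\[
\frac{(W-(\gamma_i+2\eta)b+d^2)^d}{(d!)^2}
\le\mathcal V\exp\big(-(\gamma_i+\eta)bd/W\big)\le\mathcal V\,d^{-\gamma_i-\eta}.
\]
Here we used $d^2\le\eta b$. Summing over $i$ and $y$, there are at most $2b^2n\mathcal Vd^{-\eta}$ homogeneous linear constraints. This is less than the number of unknowns once $d^\eta>4/\eta^2$. So a nonzero $Q$ exists.

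\medskip\noindent\emph{Vanishing.}
Let $f\in\cL$, and suppose that $f(x_i)=y\in S_i$. Write $f(x_i+T)=y+Tg(T)$. Then $f^{[j]}(x_i+T)=g^{[j-1]}(T)+Tg^{[j]}(T)$ for $j\ge1$. Substituting $G_j=g^{[j]}(T)$ in \eqref{eq:local} shows that $Q[f]$ vanishes at $x_i$ to order at least $m_i\ge(\omega_i-4\eta)b$. So $Q[f]$ has at least $bk+(\eps-4\eta)bn=bk+3\eta bn$ zeros, counted with multiplicity. On the other hand,
\[
\deg Q[f]\le\eta bn+(1+2\eta)b(k-1)<bk+3\eta bn .
\]
Therefore $Q[f]=0$.
\end{proof}

\subsection{Counting the Solutions}

\begin{lemma}\label{lem:patterns}
Let $Q\ne0$ have $Y$-degree at most $B$, where $B\ge1$. Let $V\subseteq\F_p[X]$ be a linear space of dimension $r\ge1$ whose members have degree less than $p$. Fix $t$ points $(\alpha_a,\beta_a)\in\F_p^2$. As $f$ ranges over the solutions of $Q[f]=0$ in $V$, the set $\{a:f(\alpha_a)=\beta_a\}$ takes at most
\[
B\,\big(2rt(B+1)+1\big)^{d+2}
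\]
values.
\end{lemma}
\begin{proof}
We divide the solutions into at most $B$ classes by lowering the $Y$-degree repeatedly. Suppose that $Q$ involves some $Y_j$.
\begin{itemize}
\item If $\partial Q/\partial Y_j=0$ for all $j$, write $Q=\sum_{a<p}X^aQ_a^p$. Since $1,X,\dots,X^{p-1}$ are linearly independent over $\F_p[X^p]$, every solution of $Q$ solves every $Q_a$. Continue with a nonzero $Q_a$.
\item Otherwise, let $e$ be the largest index with $Q':=\partial Q/\partial Y_e\ne0$. The remaining solutions with $Q'[f]\ne0$ form one class. Continue with $Q'$.
\end{itemize}
After at most $B$ steps we reach a nonzero polynomial in $X$ alone, which has no solutions. It remains to bound the number of patterns within one class.

The Wronskian $\det(f_a^{[j]})_{1\le a\le r,\ 0\le j<r}$ of a basis of $V$ is nonzero. Indeed, take a basis of monic polynomials with distinct degrees $n_a<p$. The leading coefficient of the Wronskian is $\det\binom{n_a}{j}$, a nonzero multiple of a Vandermonde determinant.

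Choose $x_0\in\overline{\F}_p$ at which the Wronskian, and $Q'[f]$ for every $f$ in the class, are nonzero. Put $z_j=f^{[j]}(x_0)$. Then $f\in V$ is a fixed linear function of $z_0,\dots,z_{r-1}$. We use the $d+2$ parameters
\[
z_0,\dots,z_e,\qquad\pi_j=z_j^p\quad(e<j\le d),\qquad\tau=1/Q'[f](x_0).
\]
We claim that for $u\ge1$ and $e+u<r$, the coefficient $z_{e+u}$ is a fixed polynomial in these parameters, of degree at most $(2u-1)(B+1)$.

The variables $Y_j$ with $j>e$ occur in $Q$ only through their $p$th powers, and $f^{[j]}(x_0+T)^p\equiv\pi_j\pmod{T^p}$. Also $f^{[j]}(x_0+T)=\sum_a\binom{j+a}jz_{j+a}T^a$. Since $u<r\le p$, the coefficient of $T^u$ in $Q[f](x_0+T)=0$ gives
\[
\binom{e+u}{e}\,Q'[f](x_0)\,z_{e+u}+P_u=0 .
\]
Here $P_u$ is a fixed polynomial of degree at most $B$ in $z_0,\dots,z_{e+u-1}$ and the $\pi_j$. In each of its monomials, the factors $z_{e+u_1},\dots,z_{e+u_\nu}$ with $u_l\ge1$ satisfy $\sum_lu_l\le u$ and $u_l<u$. Hence $\sum_l(2u_l-1)\le2u-2$.

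The binomial coefficient is nonzero because $e+u<p$. By induction on $u$, the degree of $z_{e+u}$ in the parameters is at most $1+B+(2u-2)(B+1)=(2u-1)(B+1)$. This proves the claim.

Each $f(\alpha_a)-\beta_a$ is therefore a fixed polynomial of degree at most $2r(B+1)$ in $d+2$ parameters. Theorem~\ref{thm:rbg} completes the proof.
\end{proof}

\subsection{Completing the Proof}

Put $D=d(r+1)$. Suppose that an $r$-dimensional affine space contains $L=D^{20d}+1$ members of $\cL$. They span a linear space $V$ of dimension at most $r+1$, whose members have degree less than $k\le p$.

Let $f\ne f'$ be two of these members. There are at least $k+\eps n$ coordinates with $\omega_i>0$ and $f(x_i)\in S_i$. At $\eps n$ or more of them, $f'(x_i)\ne f(x_i)$. Sample $\lceil2\ln L/\eps\rceil$ coordinates at random. By a union bound, some sample $J$ contains such a coordinate for every pair.

Consider the points $(x_i,y)$ with $i\in J$, $\omega_i>0$ and $y\in S_i$. The $L$ polynomials pass through pairwise different subsets of these points. Since $|S_i|<d$ whenever $\omega_i>0$, and $\ln L\le21D^2$, the number of points is $t\le43D^3/\eps$.

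Apply Lemma~\ref{lem:patterns} to the polynomial $Q$ of Lemma~\ref{lem:interp}, with $B=2d^4$. For $d\ge259/\eps$ we obtain
\[
L\le2d^4\,\big(259D^8/\eps\big)^{d+2}\le D^{9(d+3)}\le D^{20d}.
\]
This contradiction proves Theorem~\ref{thm:count}. \qed

\subsection*{AI Disclosure}
This paper, including its proofs, was written by an AI system and has not been refereed.

\end{document}
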